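\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\Ac}{A_{\C}}
\newcommand{\stx}{\mathscr{S}}
\newcommand{\sto}{\mathrm{u}}
\newcommand{\Sto}{\mathrm{U}}
\newcommand{\punto}{\boldsymbol{\cdot}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the expansion theorems]{A short proof of the power and spherical\\ expansion theorems for slice regular functions}
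\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Perotti characterized slice regular functions over a real alternative $^*$-algebra by the existence of local expansions in power series, and also in spherical series. We give a short, self-contained proof of both characterizations. A Cassini ball in the complex plane is the preimage of a disc under a quadratic polynomial. Taking even and odd parts, we turn a holomorphic function on the ball into two holomorphic functions on the disc, and the spherical series is obtained by interlacing their Taylor series. The proof uses no integration along Cassini ovals and no estimate of remainders. It gives the expansions on every ball contained in the domain, and it shows that a spherically analytic function is automatically a slice function.
\end{abstract}

\maketitle

\section{Introduction}

Slice regularity, introduced for the quaternions in \cite{GeSt} and for real alternative $^*$-algebras in \cite{GP11}, is a notion of holomorphy that includes the polynomials $\sum_n x^na_n$. At a non-real point, the Taylor series has two substitutes. The power series of Gentili and Stoppato \cite{GeSto} may converge only on a plane disc. The spherical series of Stoppato \cite{Sto} converge on open sets, called Cassini balls. Ghiloni and Perotti \cite{GP14} proved that, over a real alternative $^*$-algebra, each type of expansion characterizes slice regularity. The spherical case is the harder one, and it suggests the following problem.
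\medskip

\noindent
\textsc{Question:} \emph{Can the spherical expansion be deduced directly from the Taylor expansion on a disc?}
\medskip

We show that it can, and we obtain a short proof of both characterizations. The setting is that of \cite{GP14}.

\emph{Throughout, $A$ is a finite-dimensional real alternative algebra with unity, endowed with a real linear anti-involution $x\mapsto x^c$.} Put $t(x):=x+x^c$ and $n(x):=xx^c$. The quadratic cone of $A$ and its set of imaginary units are
\begin{align*}
\Q_A&:=\R\cup\{x\in A\,|\,t(x),n(x)\in\R,\ t(x)^2<4n(x)\},\\
\cS_A&:=\{J\in\Q_A\,|\,J^2=-1\}.
\end{align*}
\emph{We suppose that $\cS_A\neq\emptyset$ and that $A$ carries a norm $\|\cdot\|_A$ with $\|x\|_A^2=n(x)$ on $\Q_A$.} For $z=\alpha+i\beta\in\C$ and $J\in\cS_A$, write $z_J:=\alpha+\beta J$. The cone $\Q_A$ is the union of the planes $\C_J:=\{z_J\,|\,z\in\C\}$, we have $J^c=-J$, and $\C_I\cap\C_J=\R$ if $I\neq\pm J$ (see \cite[Propositions 1 and 3]{GP11}). In particular, $\|z_J\|_A=|z|$.

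Let $\Ac=A\oplus iA$ be the complexification of $A$, with conjugation $\overline{a+ib}=a-ib$. We identify $\C$ with the central subalgebra $\R+i\R$ of $\Ac$. Let $E\subset\C$ be \emph{symmetric}, that is, stable under conjugation, and put $\OO_E:=\{z_J\,|\,z\in E,\ J\in\cS_A\}$. A \emph{stem function} is a map $F=F_1+iF_2:E\lra\Ac$ with $F(\overline z)=\overline{F(z)}$. It induces the \emph{slice function}
\[
f:\OO_E\lra A,\qquad f(z_J):=F_1(z)+JF_2(z).
\]
The function $f$ is \emph{slice regular} if $E$ is open and $F$ is holomorphic. \emph{From now on, $D$ is a non-empty symmetric open subset of $\C$.}

Let $y=w_J\in\Q_A$, with $w=\xi+i\eta$, and let
\[
\Delta_w(z):=(z-w)(z-\overline w)=(z-\xi)^2+\eta^2.
\]
For $a\in A$, the slice regular polynomials $(x-y)^{\punto n}\punto a$, $\stx_{y,2m}\punto a$ and $\stx_{y,2m+1}\punto a$ are induced, respectively, by the stem functions
\begin{equation}\label{eq:stems}
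(z-y)^na,\qquad \Delta_w(z)^ma,\qquad \Delta_w(z)^m(z-y)a.
\end{equation}
The dot denotes the slice product, which is induced by the product of stem functions. Remark~\ref{rem:product} explains why the coefficients must be attached by this product when $A$ is not associative.

For $r>0$, let $B(w,r)\subset\C$ be the open disc with center $w$ and radius $r$, and let $\Sto(w,r):=\{z\in\C\,|\,|\Delta_w(z)|<r^2\}$. Define
\[
\Sigma_A(y,r):=\{z_J\,|\,z\in B(w,r)\}\cup\OO_{B(w,r)\cap B(\overline w,r)},
\qquad
\Sto_A(y,r):=\OO_{\Sto(w,r)}.
\]
These are the balls of the metric $\sigma_A$ and of the Cassini pseudo-metric $\sto_A(z_I,y):=|\Delta_w(z)|^{1/2}$ of \cite{GP14}. We need only the description just given. Since $\Sto(w,r)\subset B(w,r)\cup B(\overline w,r)$, both balls lie in $\OO_D$ whenever $B(w,r)\subset D$.

\begin{definition}
A function $f:\OO_D\lra A$ is \emph{$\sigma_A$-analytic} if, for every $y\in\OO_D$, it is the pointwise sum of a series $\sum_{n\in\N}(x-y)^{\punto n}\punto a_n$, with $a_n\in A$, on some ball $\Sigma_A(y,r)\subset\OO_D$. It is \emph{spherically analytic} if, for every $y\in\OO_D$, it is the pointwise sum of a series $\sum_{n\in\N}\stx_{y,n}\punto s_n$, with $s_n\in A$, on some ball $\Sto_A(y,r)\subset\OO_D$.
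\end{definition}

The following two statements contain the main results of \cite{GP14}, namely Theorems 1.6 and 1.8 there (restated as Theorems 4.3 and 5.8).

\begin{theorem}\label{thm:power}
Let $f:\OO_D\lra A$ be any function.
\begin{itemize}
\item[$(\mathrm{i})$] $f$ is slice regular if and only if it is a $\sigma_A$-analytic slice function.
\item[$(\mathrm{ii})$] If $\OO_D$ is connected and $D\cap\R\neq\emptyset$, then $f$ is slice regular if and only if it is $\sigma_A$-analytic.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:spherical}
A function $f:\OO_D\lra A$ is slice regular if and only if it is spherically analytic.
\end{theorem}

In \cite{GP14}, the ``if'' part of Theorem~\ref{thm:spherical} carries the additional hypothesis that $f$ be slice when $D\cap\R=\emptyset$.

Stoppato's quaternionic proof \cite{Sto} combines repeated division with Cauchy estimates on lemniscates. The proof in \cite{GP14} expands the Cauchy kernel along a Cassini oval. It controls the coefficients and the remainder through the length of the oval, the triangle inequality for $\sto_A$, and uniformly normalized splitting bases of $A$. A proof based on a noncommutative Cauchy formula appears in \cite{GPR}. Laurent versions are obtained in \cite{GPS} and, for the quaternions, in \cite{Alt}.

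Here the analytic work reduces to the identity
\begin{equation}\label{eq:PQ}
g(z)=P(\Delta_w(z))+(z-w)\,Q(\Delta_w(z)),
\end{equation}
which expresses a holomorphic function $g$ on $\Sto(w,r)$ through two holomorphic functions $P,Q$ on the disc $B(0,r^2)$. We read off $P$ and $Q$ from the even and odd parts of $g$ about $\xi$. It makes no difference whether $\Sto(w,r)$ is connected, or whether its boundary is singular.

The ingredients are not new. Series in powers of a polynomial go back to Jacobi \cite{Jac}; for the two-point case, see \cite{LT}. The idea of treating the polynomial as a new variable is that of Nevanlinna's multicentric calculus \cite{Nev,NV}. Up to a change of basis, \eqref{eq:PQ} is the quadratic case of his representation, which is obtained there by decomposing the Cauchy kernel. Splitting a function into even and odd parts is classical. The passage from one slice to the whole domain is the representation formula of \cite{CGSS,GP11}, and the argument for power series is essentially that of \cite{GeSto,GP14}. The contribution of this note is to prove the spherical theorem by parity, without the estimates listed above. Everything we use is proved below, apart from the description of $\Q_A$ recalled above and elementary complex analysis.

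Section~\ref{sec:prelim} reduces both theorems to one complex variable, and Sections~\ref{sec:power} and~\ref{sec:spherical} prove them. Section~\ref{sec:estimates}, which is not needed for the proofs, recovers the bounds of \cite{GP14} on the spherical coefficients and on the remainder.

\section{Preliminary results}\label{sec:prelim}

\subsection*{The complex vector space $\boldsymbol{A_J}$}
Let $J\in\cS_A$. By alternativity, $J(Ja)=-a$ for all $a\in A$. Hence the rule $\lambda*a:=\lambda_Ja$, for $\lambda\in\C$, makes $A$ a complex vector space, which we call $A_J$. The map
\[
\Phi_J:\Ac\lra A_J,\qquad \Phi_J(a+ib):=a+Jb,
\]
is $\C$-linear. For any function $f:\OO_E\lra A$, define $f_J:E\lra A_J$ by $f_J(z):=f(z_J)$. If $f$ is induced by a stem function $F$, then $f_J=\Phi_J\circ F$.

Let $y=w_J$ and $a\in A$. For every complex polynomial $p$, we have $\Phi_J(p(y)a)=p(w)*a$. Indeed, both sides are $\C$-linear in $p$, and $y^ka=w^k*a$. Applying this to \eqref{eq:stems}, with $z$ fixed, we get
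\begin{equation}\label{eq:monomials}
\big((x-y)^{\punto n}\punto a\big)_J(z)=(z-w)^n*a,
\qquad
(\stx_{y,n}\punto a)_J(z)=\stx_{w,n}(z)*a,
\end{equation}
where $\stx_{w,n}$ denotes the complex polynomial given by
\[
\stx_{w,2m}(z):=\Delta_w(z)^m,\qquad \stx_{w,2m+1}(z):=\Delta_w(z)^m(z-w).
\]

\subsection*{Extension from one slice}
The next lemma is the representation formula, in the form that we need.

\begin{lemma}\label{lem:ext}
Let $E\subset\C$ be symmetric, let $J\in\cS_A$ and let $g:E\lra A_J$.
\begin{itemize}
\item[$(\mathrm{i})$] There is exactly one slice function $f$ on $\OO_E$ with $f_J=g$. We denote it by $\ext_Jg$.
\item[$(\mathrm{ii})$] If $g_n\to g$ pointwise on $E$, then $\ext_Jg_n\to\ext_Jg$ pointwise on $\OO_E$.
\item[$(\mathrm{iii})$] If $E$ is open, then $\ext_Jg$ is slice regular if and only if $g$ is holomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
A stem function $F$ with $\Phi_J\circ F=g$ must satisfy
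\[
F_1(z)+JF_2(z)=g(z),\qquad F_1(z)-JF_2(z)=g(\overline z).
\]
This system has the unique solution
\begin{equation}\label{eq:F}
F(z)=\pi(g(z))+\overline{\pi(g(\overline z))},
\qquad\text{where }\pi(a):=\tfrac12(a-iJa).
\end{equation}
Formula \eqref{eq:F} defines a stem function, and $F(z)$ depends continuously on the pair $(g(z),g(\overline z))$. This proves (i) and (ii). Since $\pi(Ja)=i\pi(a)$, the map $\pi:A_J\lra\Ac$ is $\C$-linear. So, if $g$ is holomorphic, both summands in \eqref{eq:F} are holomorphic. Conversely, if $F$ is holomorphic, so is $g=\Phi_J\circ F$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $f:\OO_D\lra A$ be such that $f_I$ is holomorphic for every $I\in\cS_A$. If $\OO_D$ is connected and $D\cap\R\neq\emptyset$, then $f$ is slice regular.
\end{lemma}

\begin{proof}
The set $D^+:=\{z\in D\,|\,\im z\geq0\}$ is the image of $\OO_D$ under the continuous map $x\mapsto\frac12t(x)+\frac i2\|x-x^c\|_A$, so it is connected. Since $D^+$ meets its mirror image, $D$ is connected. Fix $J\in\cS_A$ and let $h:=\ext_Jf_J$, a slice regular function. For every $I\in\cS_A$, the holomorphic maps $f_I,h_I:D\lra A_I$ agree on $D\cap\R$, which contains an interval. By the identity principle they agree on $D$. Thus $f=h$.
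\end{proof}

\section{Power expansion and $\sigma_A$-analyticity}\label{sec:power}

\begin{proposition}\label{prop:power}
Let $f$ be slice regular on $\OO_D$, let $y=w_J$ and suppose that $\Sigma_A(y,r)\subset\OO_D$. Let $a_n$ be the Taylor coefficients of $f_J:D\lra A_J$ at $w$. Then $f=\sum_{n\in\N}(x-y)^{\punto n}\punto a_n$ on $\Sigma_A(y,r)$.
\end{proposition}

\begin{proof}
The disc $B(w,r)$ lies in $D$, so $f_J(z)=\sum_n(z-w)^n*a_n$ there. By \eqref{eq:monomials}, this is the required equality at the points $z_J$ with $z\in B(w,r)$. Lemma~\ref{lem:ext}(ii), applied to the partial sums on $E=B(w,r)\cap B(\overline w,r)$, gives it at the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Proposition~\ref{prop:power} gives both ``only if'' parts. Let $f$ be $\sigma_A$-analytic, and take any $J\in\cS_A$ and $w\in D$. By \eqref{eq:monomials}, the expansion at $w_J$ exhibits $f_J$ as the sum of a complex power series on a disc centered at $w$. Hence every $f_J$ is holomorphic. Now (i) follows from Lemma~\ref{lem:ext}(iii), and (ii) from Lemma~\ref{lem:criterion}.
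\end{proof}

\section{Spherical expansion and spherical analyticity}\label{sec:spherical}

We start with the complex case.

\begin{lemma}\label{lem:key}
Let $V$ be a finite-dimensional complex vector space, let $w=\xi+i\eta\in\C$ and let $r>0$. For a function $g:\Sto(w,r)\lra V$, the following conditions are equivalent.
\begin{itemize}
\item[$(\mathrm{a})$] $g$ is holomorphic.
\item[$(\mathrm{b})$] Identity \eqref{eq:PQ} holds for some holomorphic $P,Q:B(0,r^2)\lra V$.
\item[$(\mathrm{c})$] $g=\sum_{n\in\N}\stx_{w,n}s_n$ pointwise on $\Sto(w,r)$, for some $s_n\in V$.
\end{itemize}
In this case $P$, $Q$ and the $s_n$ are unique, and
\begin{equation}\label{eq:taylor}
P(\tau)=\sum_{m\in\N}\tau^ms_{2m},\qquad Q(\tau)=\sum_{m\in\N}\tau^ms_{2m+1}.
\end{equation}
\end{lemma}

\begin{proof}
$(\mathrm a)\Rightarrow(\mathrm b)$. For $\tau\in B(0,r^2)$, the solutions of $\Delta_w(z)=\tau$ are $\xi\pm v$, where $v^2=\tau-\eta^2$. Both belong to $\Sto(w,r)$. Put
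\begin{equation}\label{eq:parity}
G(\tau):=\frac{g(\xi+v)+g(\xi-v)}2,\qquad Q(\tau):=\frac{g(\xi+v)-g(\xi-v)}{2v},
\end{equation}
with $Q(\tau):=g'(\xi)$ if $v=0$. Neither expression depends on the sign of $v$. Near a point $\tau\neq\eta^2$ we can choose $v$ holomorphic in $\tau$, so $G$ and $Q$ are holomorphic there. If $\eta^2\in B(0,r^2)$, write $g(\xi+v)=\sum_kv^kc_k$ for small $v$. Then
\[
G(\tau)=\sum_k(\tau-\eta^2)^kc_{2k},\qquad Q(\tau)=\sum_k(\tau-\eta^2)^kc_{2k+1}
\]
near $\eta^2$. Thus $G$ and $Q$ are holomorphic on the whole disc. Taking $v=z-\xi$, we find $g(z)=G(\Delta_w(z))+(z-\xi)Q(\Delta_w(z))$. This is \eqref{eq:PQ} with $P:=G+i\eta Q$.

$(\mathrm b)\Rightarrow(\mathrm c)$. Define the $s_n$ by the Taylor expansions \eqref{eq:taylor}, and substitute these in \eqref{eq:PQ}.

$(\mathrm c)\Rightarrow(\mathrm b)$. Given a real number $\tau\in(0,r^2)$, choose $z$ with $\Delta_w(z)=\tau$. The series converges at $z$, and $z\neq w$, so the sequences $\tau^ms_{2m}$ and $\tau^ms_{2m+1}$ are bounded. Therefore the series \eqref{eq:taylor} converge on $B(0,r^2)$, and their sums satisfy \eqref{eq:PQ}.

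The implication $(\mathrm b)\Rightarrow(\mathrm a)$ is clear. Finally, evaluating \eqref{eq:PQ} at $\xi\pm v$ determines $Q(\tau)$ and $P(\tau)$ for $\tau\neq\eta^2$, hence everywhere by continuity. By the proof of $(\mathrm c)\Rightarrow(\mathrm b)$, this determines the $s_n$ as well.
\end{proof}

\begin{proposition}\label{prop:spherical}
Let $f$ be slice regular on $\OO_D$, let $y=w_J$ and suppose that $\Sto_A(y,r)\subset\OO_D$. Then there is a unique sequence $\{s_n\}_{n\in\N}$ in $A$ such that $f=\sum_{n\in\N}\stx_{y,n}\punto s_n$ on $\Sto_A(y,r)$.
\end{proposition}

\begin{proof}
By \eqref{eq:monomials} and Lemma~\ref{lem:ext}(ii), the equality holds if and only if $f_J=\sum_n\stx_{w,n}*s_n$ on $\Sto(w,r)$. Apply Lemma~\ref{lem:key} with $V=A_J$ and $g=f_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
The ``only if'' part is Proposition~\ref{prop:spherical}. Let $f$ be spherically analytic. Fix $J\in\cS_A$ and put $h:=\ext_Jf_J$. Given $w\in D$, let $y:=w_J$ and write $f=\sum_n\stx_{y,n}\punto s_n$ on a ball $\Sto_A(y,r)\subset\OO_D$. By \eqref{eq:monomials} and Lemma~\ref{lem:key}, $f_J$ is holomorphic on $\Sto(w,r)$. By Lemma~\ref{lem:ext}(ii), the same series converges to $h$ on $\Sto_A(y,r)$, so $f=h$ on this ball. The ball contains $w_I$ for every $I\in\cS_A$, and $w$ is arbitrary. Hence $f=h$ on $\OO_D$ and $f_J$ is holomorphic on $D$. By Lemma~\ref{lem:ext}(iii), $f$ is slice regular.
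\end{proof}

\begin{remark}\label{rem:product}
In \cite{GP14} the terms of the two series are written by juxtaposition, as in $\stx_{y,n}(x)s_n$. We have read them as slice products, which is how they are written in \cite{GPS}. One could instead multiply the value of the polynomial at $x$ by the coefficient. The two readings agree if $A$ is associative or if $y$ is real. By \eqref{eq:monomials}, they also agree at every $x\in\C_J$ when $y=w_J$.

Theorem~\ref{thm:power} therefore holds under both readings, because $\Sigma_A(y,r)\subset\C_J$ for $0<r\leq|\eta|$. So do the ``if'' parts of \cite[Theorem 1.8]{GP14}: Lemma~\ref{lem:key} still shows that every $f_J$ is holomorphic, and Lemma~\ref{lem:ext}$(\mathrm{iii})$ or Lemma~\ref{lem:criterion} applies. The existence of spherical expansions does require the slice product, as the next example shows.
\end{remark}

\begin{example}
Let $A$ be the algebra of octonions. Choose $I,J\in\cS_A$ and $c\in A$ with $(IJ)c\neq I(Jc)$, and let $f(x):=x^3c$ and $y:=J$. We have
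\[
z^3=-i-(z-i)+i(z^2+1)+(z^2+1)(z-i).
\]
Under either reading, uniqueness on $\C_J$ forces $s_0=-Jc$, $s_1=-c$, $s_2=Jc$, $s_3=c$ and $s_n=0$ for $n>3$. At $x=\alpha+I$, with $\alpha\in\R$, the pointwise products add up to
\[
x^3c+(x^2+1)(Jc)-\big((x^2+1)J\big)c=f(x)+2\alpha\big(I(Jc)-(IJ)c\big).
\]
This differs from $f(x)$ for $\alpha\neq0$, and every ball $\Sto_A(J,r)$ contains such points.
\end{example}

\section{Estimates for the spherical expansion}\label{sec:estimates}

Formula \eqref{eq:parity} also gives quantitative information. Let $C_A\geq1$ be the maximum of $\|ab\|_A$ over $\|a\|_A=\|b\|_A=1$. Then $\|\lambda*a\|_A\leq C_A|\lambda|\,\|a\|_A$ in every $A_J$.

\begin{proposition}\label{prop:estimates}
Let $f$ be slice regular on $\OO_D$, let $y=w_J$ with $w=\xi+i\eta$, and suppose that $\Sto_A(y,R)\subset\OO_D$. For $0<r<R$, let $M$ be the maximum of $\|f_J\|_A$ on the curve $|\Delta_w|=r^2$. Then, for every $n\in\N$, the following hold.
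\begin{itemize}
\item[$(\mathrm{i})$] $\|s_n\|_A\leq3C_AMr^{-n}$.
\item[$(\mathrm{ii})$] If $x\in\Q_A$ and $\rho:=\sto_A(x,y)<r$, then
\[
\Big\|f(x)-\sum_{k=0}^n(\stx_{y,k}\punto s_k)(x)\Big\|_A\leq3C_A^3M\Big(\frac\rho r\Big)^n\,\frac{\rho+2|\eta|}{r-\rho}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $P,Q$ be given by Lemma~\ref{lem:key} for $g=f_J$ on $\Sto(w,R)$. By \eqref{eq:taylor}, $s_{2m}$ and $s_{2m+1}$ are the means of $\tau^{-m}*P(\tau)$ and $\tau^{-m}*Q(\tau)$ over the circle $\tau=r^2e^{i\theta}$, $|\theta|\leq\pi$. On this circle, $v^2=\tau-\eta^2$ satisfies
\[
|v|^2\geq\big|\im\big(r^2e^{i\theta/2}-\eta^2e^{-i\theta/2}\big)\big|=(r^2+\eta^2)\,|\sin(\theta/2)|\geq(r^2+\eta^2)\,|\theta|/\pi.
\]
So the mean of $1/|v|$ is at most $2(r^2+\eta^2)^{-1/2}$. By \eqref{eq:parity} and $P=G+i\eta Q$, for $\theta\neq0$ we have
\begin{align*}
\|\tau^{-m}*Q(\tau)\|_A&\leq C_AMr^{-2m}/|v|,\\
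\|\tau^{-m}*P(\tau)\|_A&\leq C_AMr^{-2m}\big(1+|\eta|/|v|\big).
\end{align*}
Taking means gives (i).

Write $x=z_I$ and $\delta:=\Delta_w(z)$, so that $|\delta|=\rho^2$. Applying $\Phi_I$ to \eqref{eq:stems}, we get
\[
(\stx_{y,2m}\punto a)(x)=(\delta^m)_I\,a,\qquad(\stx_{y,2m+1}\punto a)(x)=(\delta^m)_I\big((x-y)a\big).
\]
Since $|z-\xi|^2\leq\rho^2+\eta^2$, we also have $\|x-y\|_A\leq|z-\xi|+|\eta|\leq\rho+2|\eta|$. Therefore
\[
\|(\stx_{y,k}\punto s_k)(x)\|_A\leq C_A^2\,\rho^{k-1}(\rho+2|\eta|)\,\|s_k\|_A\qquad\text{for }k\geq1.
\]
Using (i) and summing over $k>n$, we obtain (ii).
\end{proof}

In particular, the series converges uniformly on $\Sto_A(y,r)$ for every $r<R$. Proposition~\ref{prop:estimates} implies the inequalities in parts (ii) and (iii$'$) of \cite[Theorem 5.4]{GP14}, with explicit constants. In the remainder bound, the factor $(r-\rho)^{-2}$ found there is improved to $(r-\rho)^{-1}$.

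\begin{thebibliography}{99}

\bibitem{Alt}
A.~Altavilla, \emph{A four-dimensional residue calculus for quaternionic slice regular functions}, preprint (2026), arXiv:2610.41869.

\bibitem{CGSS}
F.~Colombo, G.~Gentili, I.~Sabadini and D.~C.~Struppa, \emph{Extension results for slice regular functions of a quaternionic variable}, Adv. Math. \textbf{222} (2009), 1793--1808.

\bibitem{GeSto}
G.~Gentili and C.~Stoppato, \emph{Power series and analyticity over the quaternions}, Math. Ann. \textbf{352} (2012), 113--131.

\bibitem{GeSt}
G.~Gentili and D.~C.~Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{GP11}
R.~Ghiloni and A.~Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

\bibitem{GP14}
R.~Ghiloni and A.~Perotti, \emph{Power and spherical series over real alternative $^*$-algebras}, Indiana Univ. Math. J. \textbf{63} (2014), 495--532. Numbering as in arXiv:1302.5536.

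\bibitem{GPR}
R.~Ghiloni, A.~Perotti and V.~Recupero, \emph{Noncommutative Cauchy integral formula}, Complex Anal. Oper. Theory \textbf{11} (2017), 289--306; arXiv:1409.8455.

\bibitem{GPS}
R.~Ghiloni, A.~Perotti and C.~Stoppato, \emph{Singularities of slice regular functions over real alternative $^*$-algebras}, Adv. Math. \textbf{305} (2017), 1085--1130; arXiv:1606.03609.

\bibitem{Jac}
C.~G.~J.~Jacobi, \emph{\"Uber Reihenentwicklungen, welche nach den Potenzen eines gegebenen Polynoms fortschreiten, und zu Coeffizienten Polynome eines niedereren Grades haben}, J. Reine Angew. Math. \textbf{53}, 103--126.

\bibitem{LT}
J.~L.~L\'opez and N.~M.~Temme, \emph{Two-point Taylor expansions of analytic functions}, Stud. Appl. Math. \textbf{109} (2002), 297--311; arXiv:math/0205064.

\bibitem{Nev}
O.~Nevanlinna, \emph{Multicentric holomorphic calculus}, Comput. Methods Funct. Theory \textbf{12} (2012), 45--65.

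\bibitem{NV}
O.~Nevanlinna and T.~Vesanen, \emph{Multicentric representation of piecewise constant holomorphic functions and Hermite interpolation}, preprint (2025), arXiv:2511.07174.

\bibitem{Sto}
C.~Stoppato, \emph{A new series expansion for slice regular functions}, Adv. Math. \textbf{231} (2012), 1401--1416; arXiv:1110.4227.

\end{thebibliography}

\end{document}
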